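\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sign}{sign}

\title{Minimax rates of aggregation over Vapnik--Chervonenkis classes\\ under low noise and misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the minimax rate of aggregation in classification under the margin assumption. The rate is an explicit function of the sample size, the dimension and cardinality of the dictionary, the two margin parameters and the excess risk of the oracle. It is attained by one procedure with no tuning parameter. This procedure satisfies an exact oracle inequality, in expectation and in deviation, for an arbitrary distribution of the margin. The results hold for the hinge risk and for the excess Bayes risk.
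\end{abstract}

\section{Introduction}

A sample $D_n$ consists of $n$ independent copies of a pair $(X,Y)$ with law $\pi$ on $\cX\times\{-1,1\}$, where $\cX$ is a measurable space. Put $m(x)=\E[Y\mid X=x]$. A \textbf{prediction rule} is a measurable map $f:\cX\to\{-1,1\}$, and its risk is $R(f)=\Prob(Y\ne f(X))$. The smallest risk $R^*$ is that of the \textbf{Bayes rule} $f^*=\sign(m)$, with $\sign(0)=1$. A \textbf{classifier} is a prediction rule built from $D_n$.

Given a dictionary $\cF$, the problem of \textbf{aggregation} is to predict almost as well as its best element, the oracle. We write $\Delta$ for the excess risk of the oracle over $R^*$. An oracle inequality is \textbf{exact} if it bounds the excess risk of a procedure by $\Delta$, with coefficient one, plus a residual. Small residuals require a condition on the noise, such as the following one of Mammen and Tsybakov \cite{MT,Tsy}.

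\medskip\noindent\textbf{(MA) Margin assumption.} Let $\kappa\ge1$ and $0<h\le1$. The law $\pi$ satisfies $\mathrm{MA}(\kappa,h)$ if
\[
R(f)-R^*\ge h\,\Prob\bigl(f(X)\ne f^*(X)\bigr)^\kappa\qquad\text{for every prediction rule }f.
\]
For $\kappa=1$, this is Massart's condition $|m(X)|\ge h$ a.s.

\medskip
For a dictionary of $M$ functions, Lecu\'e \cite{Lec} proved an exact oracle inequality in expectation with a residual of order
\begin{equation}\label{eq:lecue}
\sqrt{\frac{\Delta^{1/\kappa}\log M}{n}}+\Bigl(\frac{\log M}{n}\Bigr)^{\kappa/(2\kappa-1)} .
\end{equation}
This bound says nothing about infinite dictionaries, and it is too large when the Vapnik--Chervonenkis (VC) dimension $d$ of $\cF$ is much smaller than $\log M$. Moreover, the lower bound in \cite{Lec} is obtained with $f^*\in\cF$, where the first term vanishes.

For VC classes, sharp results are available in two situations. The first is $\Delta=0$. Massart and N\'ed\'elec \cite{MN} found the rate up to a logarithm; see also Gin\'e and Koltchinskii \cite{GK} and Zhivotovskiy and Hanneke \cite{ZH}. For $\kappa=1$, their bounds for rich classes match when $h$ stays away from $1$. For $\kappa>1$, the logarithm was recently removed by Hanneke, Wang and Xu \cite{HWX}. The second situation is that of a small total risk $L^*=R^*+\Delta$. Following Hanneke, Larsen and Zhivotovskiy \cite{HLZ}, the optimal residual $\sqrt{L^*d/n}+d/n$ was obtained by Mathiasen, Qian and Zhivotovskiy \cite{MQZ}. It is of order $\sqrt{d/n}$ whenever $R^*$ is of constant order, however small $\Delta$ is. The misspecified problem with low noise has been studied by Ben-David and Urner \cite{BU} and Bousquet and Zhivotovskiy \cite{BZ}, whose fast rates require a finite combinatorial diameter; see also \cite{BHMS} for deterministic labels.

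We find the minimax residual for all values of $(n,d,M,\kappa,h,\Delta)$. Here are two instances, both with $d\le nh^2$. For $h\le1/2$, the rate is
\begin{equation}\label{eq:case1}
\sqrt{\min\Bigl\{1,\Bigl(\frac\Delta h\Bigr)^{1/\kappa}\Bigr\}\frac dn}
+h\Bigl(\frac{d}{nh^2}\Bigr)^{\kappa/(2\kappa-1)}
\min\Bigl\{\frac{\log M}{d},\ \frac{\kappa}{\kappa-1},\ \log\frac{enh^2}{d}\Bigr\}.
\end{equation}
For $\kappa=1$, $M=\infty$ and any $h$, it is
\begin{equation}\label{eq:case2}
\sqrt{\min\Bigl\{1,\frac\Delta h\Bigr\}\frac dn}+\frac dn\Bigl(1+\frac{\log(1+nh^2/d)}{\log(1/(1-h))}\Bigr).
\end{equation}
These rates come from an oracle inequality that holds for every distribution of the margin. It also yields the rates of \cite{Lec,HWX,MQZ}.

Section~\ref{sec:def} sets up the problem and describes the procedure. The hinge risk is treated in Section~\ref{sec:hinge} and the excess Bayes risk in Section~\ref{sec:bayes}. All proofs are in Section~\ref{sec:proofs}.

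\section{Definitions and procedures}\label{sec:def}

Throughout, $C$ and $c$ are positive absolute constants, and $\lesssim$, $\asymp$ hide only such constants. We write $P$ for integration with respect to $\pi$, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $y_+=\max(y,0)$.

\subsection{Loss functions and noise profiles}

The \textbf{hinge risk} $A(f)=\E(1-Yf(X))_+$ of a real-valued function has its minimum $A^*$ at $f^*$. We use the normalization $\cE(f)=(A(f)-A^*)/2$. Truncating $f$ to $[-1,1]$ does not increase $\cE(f)$, and for $f$ with values in $[-1,1]$,
\[
\cE(f)=\tfrac12P\bigl(|m|\,|f-f^*|\bigr)=\tfrac12P\bigl(m(f^*-f)\bigr).
\]
Hence $\cE$ is affine on such functions, $\cE(\sign f)\le2\cE(f)$, and $\cE=R-R^*$ on prediction rules. In particular, the infimum of $\cE$ over a dictionary equals its infimum over the convex hull, so our results also cover convex aggregation.

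We measure the margin on the log-odds scale, $\Lambda(x)=\artanh|m(x)|\in[0,\infty]$. A \textbf{profile} is a nondecreasing right-continuous function $G:[0,\infty)\to[0,1]$. The set $\cP(G)$ consists of all $\pi$ such that
\[
\Prob(\Lambda(X)\le s)\le G(s)\qquad\text{for all }s\in[0,\infty).
\]
This is no restriction, since $G$ may be the distribution function of $\Lambda(X)$. For $\pi\in\cP(G)$, $0<s\le1$ and any prediction rule $f$,
\begin{equation}\label{eq:var}
P(\Lambda\le s\text{ or }f\ne f^*)\le G(s)+2\cE(f)/s .
\end{equation}

\subsection{The aggregation procedure}\label{sec:proc}

For an integer $d\ge1$ and $2^d\le M\le\infty$, let $\mathbb F(d,M)$ be the collection of countable dictionaries $\cF$ of measurable functions $\cX\to[-1,1]$ with $|\cF|\le M$ and pseudo-dimension at most $d$. The pseudo-dimension is the VC dimension of the subgraphs $\{(x,u):u<f(x)\}$. For prediction rules it is the usual VC dimension, and it never exceeds $\log_2|\cF|$. Countability only serves to ensure measurability.

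Suppose first that $\cF$ consists of prediction rules. We describe an \textbf{update} that uses $3N$ observations to improve a given rule $g$. Let $g_S$ be $g$ with its sign reversed on the set $S$, and put
\[
\cS_0=\bigl\{\{f\ne g\}:f\in\cF\bigr\}\cup\{\emptyset\},\qquad \cS_{k+1}=\{S\cap S':S,S'\in\cS_k\}.
\]
Let $P_N$ be the empirical measure of the first $N$ observations, and let $X_1',\dots,X'_{2N}$ be the inputs of the others. For an empirical measure $Q$ on $\cX$, define
\[
O_Q(S)=Q(S)-2P_N\bigl(X\in S,\ Y\ne g(X)\bigr).
\]
Let $\hat S_k(Q)$ be the first minimizer of $O_Q$ in a fixed enumeration of $\cS_k$, and set
\[
\hat g_Q=\sum_{k\ge0}\alpha_k\,g_{\hat S_k(Q)},\qquad \alpha_k=\frac{19}{20^{k+1}} .
\]
Let $Q_{i,x}$ be the empirical measure of $X_1',\dots,X_{i-1}',x$. The output of the update is
\begin{equation}\label{eq:update}
g^+(x)=\frac1N\sum_{i=N+1}^{2N}\hat g_{Q_{i,x}}(x).
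\end{equation}

Now take consecutive blocks of $D_n$ of sizes $3\cdot2^j$, $j=0,1,\dots$, as many as fit. Start from $f_{-1}\equiv1$, and let $f_j$ be the update of $\sign(f_{j-1})$ on block $j$. The \textbf{aggregate} $\tilde f_n$ is the last $f_j$.

For a general dictionary, append to each input an independent uniform variable $u\in(-1,1)$, and replace each $f$ by the rule $(x,u)\mapsto2\cdot\1\{u<f(x)\}-1$. Run the procedure, then average its output over all the appended variables, including that of the test point.

The aggregate takes values in $[-1,1]$ and depends only on $\cF$ and $D_n$. It need not lie in the convex hull of $\cF$, and we make no claim of computational efficiency.

The criterion $O_Q(S)$ estimates $R(g_S)-R(g)$. Since $Q$ includes the test point, exchangeability makes the term $Q(S)$ exact, and only the term carried by the errors of $g$ fluctuates. The intersections deal with the noise. If the minimizer over $\cS_k$ overfits in the region where $g=f^*$, then intersecting it with another set removes the overfitted part and lowers the criterion. The gain at level $k+1$ pays for the overfitting at level $k$.

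Several ingredients come from earlier work. Including the test point is the leave-one-out principle of Haussler, Littlestone and Warmuth \cite{HLW}. Combining several rules so that their errors cancel goes back to Simon \cite{Sim} and Hanneke \cite{Han}. The average over $i$ in \eqref{eq:update} and its martingale analysis are due to Aden-Ali \textit{et al.} \cite{ACSZ}, and were used in the agnostic case in \cite{MQZ}. Our proofs also use the slicing of $\cX$ by noise level from \cite{HWX} and the offset symmetrization of \cite{LRS,ZH}.

\subsection{Optimal rates of aggregation}

\begin{defi}
For a set $\cP$ of laws and $\Delta\in[0,1]$, the \textbf{optimal rate of aggregation} is
\[
\mathcal R_n(\cP,\Delta,d,M)=\sup_{\cF\in\mathbb F(d,M)}\ \inf_{\bar f_n}\ \sup_{\pi\in\cP:\ \inf_\cF\cE\le\Delta}\Bigl(\E\,\cE(\bar f_n)-\inf_{\cF}\cE\Bigr),
\]
where $\bar f_n$ ranges over all real-valued statistics.
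\end{defi}

In all lower bounds, $\cX$ is infinite and its singletons are measurable. The rates are expressed through
\begin{align*}
\varphi_n(z)&=\inf_{0<s\le1}\Bigl\{\sqrt{\Bigl(G(s)+\frac\Delta s\Bigr)\frac zn}+\frac z{ns}\Bigr\},\\
\rho_n&=\frac1n\int_0^\infty H\bigl(ns^2G(s)\bigr)\frac{ds}{s^2},\qquad H(y)=\min\Bigl\{\log M,\ d\log\Bigl(1+\frac yd\Bigr)\Bigr\}.
\end{align*}
The function $H$ is concave and nondecreasing, with $H(0)=0$ and $H(y)\le y$. Hence $\rho_n$ is nonincreasing in $n$ and $n\rho_n$ is nondecreasing.

\section{Optimal rates of aggregation for the hinge risk}\label{sec:hinge}

\begin{theo}[Oracle inequality]\label{th:upper}
Let $\cF\in\mathbb F(d,M)$, let $G$ be any profile and let $\pi\in\cP(G)$ satisfy $\inf_\cF\cE\le\Delta$. For all $n\ge1$ and $p\ge1$,
\[
\Bigl\|\Bigl(\cE(\tilde f_n)-\inf_\cF\cE\Bigr)_+\Bigr\|_p\le C\bigl(\varphi_n(d+p)+\rho_n\bigr).
\]
\end{theo}

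The case $p=1$ is a bound in expectation. By Markov's inequality, $\cE(\tilde f_n)-\inf_\cF\cE$ is also at most $e$ times the right-hand side with probability at least $1-e^{-p}$.

\begin{theo}[Lower bound]\label{th:lower}
Let $d\le n$, $M\ge2^d$, $\Delta\in[0,1]$ and $1\le p\le n$. Put $\tau_n=(d/n)(\log\log(16n/d))^2$. There are absolute constants $c,C_0>0$ with the following property. Suppose that the profile $G$ satisfies one of the conditions
\begin{itemize}
\item[(a)] $G$ takes at most two values on $[1,\infty)$;
\item[(b)] $\rho_n\ge2C_0\tau_n$.
\end{itemize}
Then there is a finite dictionary $\cF\in\mathbb F(d,M)$ of prediction rules such that, for every statistic $\bar f_n$, some $\pi\in\cP(G)$ with $\min_\cF\cE\le\Delta$ satisfies
\[
\Prob\Bigl(\cE(\bar f_n)-\min_\cF\cE\ge c\bigl(\varphi_n(d+p)+\rho_n\bigr)\Bigr)\ge ce^{-p}.
\]
Moreover, $\mathcal R_n(\cP(G),\Delta,d,M)\ge c(\varphi_n(d)+\rho_n)$. For an arbitrary profile, both conclusions hold with $(\rho_n-C_0\tau_n)_+$ in place of $\rho_n$.
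\end{theo}

Thus, under (a) or (b),
\[
\mathcal R_n(\cP(G),\Delta,d,M)\asymp\varphi_n(d)+\rho_n .
\]
Condition (a) places no restriction on $G$ in $[0,1)$. It therefore covers every assumption on the law of small margins. It also covers Massart's condition for every $h$, and deterministic labels.

\begin{rem}\label{rem:gap}
The conditions cannot both be dropped. Take $G(s)=\min(1,e^sd/n)$, $M=\infty$ and $\Delta=0$. Then $R^*\le\E e^{-2\Lambda(X)}\le2d/n$, so Corollary~\ref{co:first} below gives the rate $d/n$. On the other hand, $\rho_n\ge(d/n)\log\log(n/d)$. For profiles outside (a) and (b), we determine the rate only up to an additive term of order $\tau_n$.
\end{rem}

Under the margin assumption there is no such gap.

\begin{coro}\label{co:MA}
Let $\kappa\ge1$, $0<h\le1$, $\Delta\in[0,1]$, $M\ge2^d$ and $d\le nh^2$. Put
\[
u=\Bigl(\frac d{nh^2}\Bigr)^{1/(2\kappa-1)},\qquad t=hu^{\kappa-1},\qquad
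\beta=\min\Bigl\{\frac{\log M}d,\ \frac\kappa{\kappa-1},\ \log\Bigl(1+\sqrt{\frac{1-h}u}\Bigr)\Bigr\}.
\]
Then
\[
\mathcal R_n(\mathrm{MA}(\kappa,h),\Delta,d,M)\asymp\Psi:=
\sqrt{\min\Bigl\{\Bigl(\frac\Delta h\Bigr)^{1/\kappa},\ \Delta+1-h\Bigr\}\frac dn}+\frac dn\Bigl(1+\frac{\beta}{\artanh t}\Bigr).
\]
If $nh^2<d\le n$, the rate is $\sqrt{d/n}$. In both cases it is attained by $\tilde f_n$.
\end{coro}

The constants do not depend on $\kappa$ or $h$. Three cases are worth comparing with earlier results.
\begin{enumerate}
\item If $d=\lfloor\log_2M\rfloor$, then $\beta\lesssim1$ and we recover \eqref{eq:lecue}. The corollary shows that the first term of \eqref{eq:lecue} is needed at each level $\Delta$.
\item If $h\le1/2$, then $\Psi$ is of the order of \eqref{eq:case1}. For fixed $\kappa>1$ and $h$, this is \eqref{eq:lecue} with $d$ in place of $\log M$. At $\Delta=0$ it contains the rate of \cite{HWX}, and it describes the transition as $\kappa\downarrow1$.
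\item If $\kappa=1$ and $M=\infty$, then $\Psi$ is of the order of \eqref{eq:case2}. A logarithm is unavoidable in the second term, but none appears in the first. At $\Delta=0$, \eqref{eq:case2} closes the gap left in \cite{MN} as $h\to1$, where the upper bound and the logarithmic lower bound differ by the factor $1-h$.
\end{enumerate}

\section{Optimal rates of aggregation for the excess risk}\label{sec:bayes}

Taking the sign of $\tilde f_n$ may double the excess risk. As in \cite{MQZ}, we avoid this loss by learning a threshold. Let $n\ge2$ and compute the aggregate $\tilde f$ on the first $\lceil n/2\rceil$ observations. Among the rules $g_u=2\cdot\1\{\tilde f>u\}-1$, with $u\in(-1,1)$ rational, let $\hat f_n$ minimize the number of errors on the remaining observations.

\begin{theo}\label{th:binary}
Let $\cF\in\mathbb F(d,M)$ consist of prediction rules, and let $\pi\in\cP(G)$ satisfy $\inf_\cF R-R^*\le\Delta$. For all $p\ge1$, the classifier $\hat f_n$ satisfies
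\[
\Bigl\|\Bigl(R(\hat f_n)-\inf_\cF R\Bigr)_+\Bigr\|_p\le C\bigl(\varphi_n(d+p)+\rho_n\bigr).
\]
\end{theo}

The dictionaries in Theorem~\ref{th:lower} consist of prediction rules. So all the optimal rates of Section~\ref{sec:hinge} are also optimal for the excess Bayes risk, and $\hat f_n$ attains them. The main theorem of \cite{MQZ} follows as well.

\begin{coro}\label{co:first}
For every $\pi$, Theorems~\ref{th:upper} and~\ref{th:binary} hold with the right-hand side
\[
C\Bigl(\sqrt{\frac{(R^*+\Delta)(d+p)}n}+\frac{d+p}n\Bigr).
\]
\end{coro}

By \cite{HLZ}, no procedure with values in $\cF$ satisfies this bound for all VC classes. In particular, unlike \eqref{eq:lecue}, it cannot be obtained by empirical risk minimization.

\section{Proofs}\label{sec:proofs}

The auxiliary lemmas are collected at the end of the section. We write
\[
q=\tfrac12(1-|m|)\le e^{-2\Lambda},\qquad w=|m|\sqrt q,\qquad z=d+p .
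\]
Thus $q(x)$ is the conditional probability that $Y\ne f^*(x)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:upper}}]
The randomization of Section~\ref{sec:proc} preserves $\cE(f)$ for $f\in\cF$ and the law of $\Lambda$, and it produces a class of VC dimension at most $d$. Since $\cE$ is affine, Jensen's inequality reduces the theorem to dictionaries of prediction rules. We may take $\Delta=\inf_\cF\cE$. Fix $s\in(0,1]$.

In Steps 1--3 we study one update of a fixed rule $g$. Put
\[
r=\sqrt{\Bigl(G(s)+\frac{\Delta+\cE(g)}s\Bigr)\frac zN}+\frac z{Ns}+\rho_N .
\]
In Steps 1 and 2, $Q$ is the empirical measure of $X_1',\dots,X_i'$ for a fixed $i\in[N,2N]$, and $O=O_Q$. Let $W=\1\{Y\ne g(X)\}$ and $q_g=\E[W\mid X]=(1-gm)/2$, and define
\[
Z(S)=P_N(W\1_S)-Q(q_g\1_S)=(P_N-P)(W\1_S)-(Q-P)(q_g\1_S).
\]
Both $O$ and $Z$ are additive set functions. Finally, put $o_k=\min_{\cS_k}O$ and $\gamma_k=o_k-o_{k+1}\ge0$.

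\medskip\noindent\emph{Step 1: overfitting is controlled by the gain from intersections.} We prove that
\begin{equation}\label{eq:key}
\bigl\|\bigl(2Z(\hat S_k)-\gamma_k/20\bigr)_+\bigr\|_p\lesssim10^kr .
\end{equation}
By Lemma~\ref{le:tools}(b), $\cS_k$ has VC dimension at most $2\cdot10^kd$, and $\log|\cS_k|\le2\cdot10^k\log M$. Multiplying $d$ and $\log M$ by $a\ge1$ multiplies $r$ by at most $a$. It therefore suffices to consider a class $\cS\ni\emptyset$ with parameters $(d,M)$, a minimizer $\hat S$ of $O$ over $\cS$, and
\[
\gamma=O(\hat S)-\min_{S,S'\in\cS}O(S\cap S'),
\]
and to show that $\|(2Z(\hat S)-\gamma/20)_+\|_p\lesssim r$.

Let $B=\{g\ne f^*\}\cup\{\Lambda\le s\}$, whose probability is bounded by \eqref{eq:var}. Introduce the measures
\[
\lambda(S)=P\bigl(|m|\1_{S\cap\{g\ne f^*\}}\bigr),\qquad\mu(S)=P(w\1_{S\setminus B}).
\]
The total mass of $\lambda$ is $\cE(g)$. Fix $\varepsilon=1/800$. There is a random variable $U\ge1/N$ with $\|U\|_p\lesssim r$ such that, for every difference $S$ of two members of $\cS$,
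\begin{equation}\label{eq:three}
|Z(S\cap B)|\le U,\qquad|Z(S\setminus B)|\le\varepsilon\mu(S)+U,\qquad O(S)\ge\tfrac12\mu(S)-\lambda(S)-U.
\end{equation}
The first inequality is Lemma~\ref{le:proc}(i). The second is Lemma~\ref{le:proc}(ii), because $W=\1\{Y\ne f^*(X)\}$ and $q_g=q$ outside $B$. For the third, $O(S\cap B)$ has mean $P(gm\1_{S\cap B})\ge-\lambda(S)$, and Lemma~\ref{le:proc}(i) controls its fluctuations. Also, $2q+w\le1$ gives
\[
O(S\setminus B)\ge Q\bigl((2q+w)\1_{S\setminus B}\bigr)-2P_N(W\1_{S\setminus B}).
\]
The right-hand side has mean $\mu(S)$, and Lemma~\ref{le:proc}(ii) applies to both of its terms.

Let $J$ be the smallest nonnegative integer with $4^{-J}\cE(g)\le z/(Ns)$. For $1\le j\le J$, use Lemma~\ref{le:tools}(c) to partition $\cS$ into at most $e^{Cdj}$ cells of $\lambda$-diameter at most $4^{-j}\cE(g)$. In each cell choose a representative that minimizes $\mu$ over the cell up to $1/N$. For $j=0$, take a single cell with representative $\emptyset$. These choices are deterministic.

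Let $T_j$ be the representative of the cell of $\hat S$ at level $j$. By the definition of $\gamma$,
\[
O(\hat S\setminus T_j)=O(\hat S)-O(\hat S\cap T_j)\le\gamma .
\]
Hence \eqref{eq:three} gives $\mu(\hat S\setminus T_j)\le2(\gamma+4^{-j}\cE(g)+U)$. The choice of the representative gives $\mu(T_j\setminus\hat S)\le\mu(\hat S\setminus T_j)+1/N$. Therefore
\begin{equation}\label{eq:close}
\mu(\hat S\triangle T_j)\le4\gamma+4^{1-j}\cE(g)+5U .
\end{equation}

We now chain along the $T_j$. Outside $B$ we have $q\le2w/s$. So, for fixed sets $T,T'$ and $0<\theta\le1$,
\[
\log\E\exp\bigl(N\theta[Z(T\setminus B)-Z(T'\setminus B)]\bigr)\le2N\theta^2P(q\1_{(T\triangle T')\setminus B})\le\frac{4N\theta^2}s\,\mu(T\triangle T').
\]
Take $\varepsilon_j=2^{j-J}\varepsilon$ and $\theta=\varepsilon_js/4$. Lemma~\ref{le:tools}(a), applied to all pairs of representatives at levels $j$ and $j-1$, yields nonnegative variables $V_j$ with
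\[
Z(T_j\setminus B)-Z(T_{j-1}\setminus B)\le\varepsilon_j\mu(T_j\triangle T_{j-1})+V_j,\qquad\|V_j\|_p\lesssim\frac{j2^{J-j}z}{Ns}.
\]
Sum over $j$, and use \eqref{eq:three} for $\hat S\cap B$ and for the last link from $T_J$ to $\hat S$. With \eqref{eq:close} and $\sum_j\varepsilon_j\le2\varepsilon$, this gives
\begin{align*}
Z(\hat S)&\le3U+\varepsilon\mu(\hat S\triangle T_J)+\sum_{j=1}^J\bigl(\varepsilon_j\mu(T_j\triangle T_{j-1})+V_j\bigr)\\
&\le20\varepsilon\gamma+C\bigl(U+2^{-J}\cE(g)\bigr)+\sum_{j=1}^JV_j .
\end{align*}
By the choice of $J$, both $2^{-J}\cE(g)$ and $\sum_j\|V_j\|_p$ are at most $C\sqrt{\cE(g)z/(Ns)}\lesssim r$. Since $40\varepsilon=1/20$, we obtain \eqref{eq:key}.

\medskip\noindent\emph{Step 2: the excess risk on the unlabelled sample.} Let $L_i=\frac12Q(|m|\,|\hat g_Q-f^*|)$. We prove that
\begin{equation}\label{eq:trans}
\|(L_i-\Delta)_+\|_p\lesssim r .
\end{equation}
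Put $L(S)=Q(|m|\1\{g_S\ne f^*\})$. Then $L_i=\sum_k\alpha_kL(\hat S_k)$ and
\[
L(S)=L(\emptyset)+Q(gm\1_S)=L(\emptyset)+O(S)+2Z(S).
\]
Choose $f^\circ\in\cF$ with $\cE(f^\circ)\le\Delta+1/N$, and let $S^\circ=\{f^\circ\ne g\}$. We have $O(S^\circ)\ge o_0$. Since $\sum_{k>j}\alpha_k=\alpha_j/19$, we also have $\sum_k\alpha_k(o_k-o_0)=-\sum_j\alpha_j\gamma_j/19$. Consequently,
\[
L_i\le L(S^\circ)-2Z(S^\circ)+\sum_{k\ge0}\alpha_k\bigl(2Z(\hat S_k)-\gamma_k/19\bigr).
\]
By \eqref{eq:key} and $\sum_k\alpha_k10^k<\infty$, the positive part of the series has $L^p$ norm at most $Cr$. The variables $L(S^\circ)-\cE(f^\circ)$ and $Z(S^\circ)$ are built from centred averages of bounded terms. These terms have variance at most $\cE(f^\circ)$ and $P(S^\circ)\le G(s)+2(\cE(g)+\cE(f^\circ))/s$, respectively. Bernstein's inequality completes the proof of \eqref{eq:trans}.

\medskip\noindent\emph{Step 3: the excess risk of the update.} Condition on the $N$ labelled observations. Write $g^{(i)}(x)=\hat g_{Q_{i,x}}(x)$ and
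\[
\ell_i=\tfrac12|m(X_i')|\,|g^{(i)}(X_i')-f^*(X_i')|\in[0,1].
\]
Given $X_1',\dots,X_{i-1}'$, the mean of $\ell_i$ is $\cE(g^{(i)})$. Given the unordered sample $X_1',\dots,X_i'$ and the later points, its mean is $L_i$, by exchangeability. These conditionings form a forward and a backward filtration.

For $\ell\in[0,1]$ and real $\theta$, we have $\E e^{\theta\ell}\le\exp((e^\theta-1)\E\ell)$. So, for $0<\theta\le1$ and with sums over $N<i\le2N$, the variables
\[
\Sigma_1=(1-e^{-\theta})\sum\cE(g^{(i)})-\theta\sum\ell_i,\qquad\Sigma_2=\theta\sum\ell_i-(e^\theta-1)\sum L_i
\]
satisfy $\E e^{\Sigma_1}\le1$ and $\E e^{\Sigma_2}\le1$. Adding them gives
\[
\cE(g^+)\le\frac{e^\theta}N\sum L_i+\frac2{\theta N}\bigl((\Sigma_1)_++(\Sigma_2)_+\bigr).
\]
By \eqref{eq:trans} and Lemma~\ref{le:tools}(a), $\|(\cE(g^+)-\Delta)_+\|_p\lesssim r+\theta\Delta+p/(\theta N)$. Optimizing over $\theta$, we get
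\begin{equation}\label{eq:step}
\|(\cE(g^+)-\Delta)_+\|_p\lesssim r .
\end{equation}

\medskip\noindent\emph{Step 4: iteration.} Let $a_j=\|(\cE(f_j)-\Delta)_+\|_p$ and
\[
r_j=\sqrt{(G(s)+\Delta/s)z/2^j}+z/(2^js)+\rho_{2^j}.
\]
Then $r_{j-1}\le2r_j$ and $a_{-1}\le1\le r_0$. Apply \eqref{eq:step} conditionally on the earlier blocks, and use $\cE(\sign f_{j-1})\le2\cE(f_{j-1})$. For an absolute constant $C_1\ge1$, we obtain
\[
a_j\le Cr_j+C\sqrt{a_{j-1}z/(2^js)}\le C_1r_j+a_{j-1}/4 .
\]
By induction, $a_j\le2C_1r_j$. For $n\ge3$, the last block has $n/12\le2^j\le n$, and the theorem follows on taking the infimum over $s$. For $n<3$ it is trivial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:lower}}]
We may assume that $\bar f_n$ takes values in $[-1,1]$. Call a number \emph{attainable} if, up to an absolute factor, it is a valid lower bound in deviation and, when $p=1$, in expectation. A sum of boundedly many attainable numbers is attainable, by taking the largest. Since $\varphi_n(d+p)\le2\max\{\varphi_n(d),\varphi_n(p)\}$, we can treat $\varphi_n(d)$, $\varphi_n(p)$ and $\rho_n$ separately.

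\medskip\noindent\emph{Step 1: $\varphi_n(d)$ and $\varphi_n(p)$ are attainable.} We combine Assouad's method with the device, familiar from \cite{BU,BZ}, of simulating noise by random signs at points that are never observed twice.

Let $(k,y)$ be $(d,d)$ or $(1,p)$, and put $V(s)=\Delta/s+y/(ns^2)$. Let $s_*$ be the smallest $s\in(0,1]$ with $G(s)\ge V(s)$, and let $t=\tanh s_*$. If there is no such $s$, put $s_*=t=1$. In both cases $3s_*/4\le t\le s_*$. Letting $s\uparrow s_*$ shows that $\varphi_n(y)\lesssim\sqrt{V(s_*)y/n}$. Define
\[
(v,a)=\Bigl(\frac\Delta{2s_*},\ \frac14\sqrt{\frac{2s_*y}{n\Delta}}\Bigr)\ \text{ if }\frac\Delta{s_*}\ge\frac y{ns_*^2},\qquad
(v,a)=\Bigl(\frac y{16nt^2},\ t\Bigr)\ \text{ otherwise}.
\]
Then $a\le t$, $nva^2=y/16$ and $V(s_*)/32\le v\le\min\{V(s_*),1\}$. In particular, $va\gtrsim\varphi_n(y)$.

Take $k$ disjoint countably infinite blocks in $\cX$ and a point $x_0$ outside them. For $\omega\in\{-1,1\}^k$, let $f_\omega$ equal $\omega_i$ on block $i$ and $1$ elsewhere. These rules form $\cF$. Give mass $v/(kK)$ to each of $K$ points in every block, and put the remaining mass at $x_0$, where $m=1$. Draw $\omega$ uniformly. Then draw independent signs $b_x$ with mean $\omega_ia/t$ at the points of block $i$, and set $m(x)=tb_x$. Every resulting law is in $\cP(G)$. Also, $\cE(f_\omega)\le vt\le\Delta$ in the first case and $\cE(f_\omega)=0$ in the second.

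Let $\bar f^{(i)}$ be the average of $\bar f_n$ over the $K$ points of block $i$. Given $(\omega,D_n)$, the signs at unobserved points are still independent, with the same means. Hence, as $K\to\infty$,
\[
\cE(\bar f_n)-\cE(f_\omega)\ge\frac{va}{2k}\sum_{i=1}^k\bigl(1-\omega_i\bar f^{(i)}\bigr)-o(1)\ge\frac{va}{2k}\,\#\{i:\sign\bar f^{(i)}\ne\omega_i\}-o(1),
\]
where $o(1)$ tends to zero in $L^1$, uniformly in $\bar f_n$.

With probability at least $1-n^2/K$, no point of a block is observed twice. So the law of $(\omega,D_n)$ is within $n^2/K$, in total variation, of its law in the model where $m=a\omega_i$ on block $i$. In that model, changing one coordinate of $\omega$ gives two laws of $D_n$ with Hellinger affinity at least $(1-va^2/k)^n\ge e^{-y/(8k)}$. By Le Cam's inequality,
\[
\Prob(\sign\bar f^{(i)}\ne\omega_i)\ge\tfrac14e^{-y/(4k)}-o(1).
\]
For $(k,y)=(d,d)$, a fixed fraction of the signs is thus wrong with probability at least $c$. For $(k,y)=(1,p)$, the single sign is wrong with probability at least $ce^{-p}$. Taking $K$ large proves the claim. In particular, $d/n\le\varphi_n(d)$ is attainable.

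\medskip\noindent\emph{Step 2: a construction with trees.} Let $0<s_1\le\dots\le s_J<\infty$, let $K_1,\dots,K_J\ge64$ be integers, and let $v_1,\dots,v_J>0$. Put $\Pi_j=K_1\cdots K_j$ and assume that
\begin{equation}\label{eq:tree}
\Pi_J^d\le M,\qquad d\,\Pi_jv_j\le2^{-j}G(s_j)\quad(1\le j\le J).
\end{equation}
Take $d$ disjoint trees whose nodes, apart from the roots, are points of $\cX$. Each node of depth $j-1$ has $K_j$ children, each of mass $v_j$. Put the remaining mass at a further point, where $m=-1$.

Choose a branch uniformly and independently in each tree. At depth $j$, set $m=\tanh s_j$ on the chosen branches and $m=-\tanh s_j$ off them. Let $\cF$ consist of the corresponding Bayes rules, extended by $-1$. No two nodes of one tree are shattered by its branches. So \eqref{eq:tree} gives $\cF\in\mathbb F(d,M)$ and $\pi\in\cP(G)$, and $\min_\cF\cE=0$.

Consider one tree, and condition on the branches in the others. Let $\E_0$ refer to the law in which this tree has no chosen branch, and let $L_\omega$ be the likelihood ratio of $D_n$ for the branch $\omega$. Let $N_j$ be the number of observations at the node of depth $j$ of $\omega$. If $\omega$ and $\omega'$ have exactly $k$ common nodes besides the root, then
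\begin{equation}\label{eq:second}
\E_0[L_\omega L_{\omega'}\mid X_1,\dots,X_n]=\prod_{j\le k}(1+4\sinh^2s_j)^{N_j}.
\end{equation}
Suppose that there are events $\Gamma_\omega$, depending only on the inputs and of probability at least $0.9$, such that
\begin{equation}\label{eq:trunc}
\E_0[L_\omega L_{\omega'}\1_{\Gamma_\omega}]\le\Pi_k^{1/2}\quad\text{for all such pairs and all }k\ge1 .
\end{equation}
For a node $x$ of depth $j$, let $\bar L_x$ be the average over all branches $\omega$ of $L_\omega\1_{\Gamma_\omega}\1\{x\in\omega\}$. Two independent uniform branches have $k$ common nodes with probability at most $1/\Pi_k$. So any estimator of the chosen node of depth $j$ is correct with probability at most
\[
0.1+\E_0\max_x\bar L_x\le0.1+\Bigl(\sum_x\E_0\bar L_x^2\Bigr)^{1/2}\le0.1+\Bigl(\sum_{k\ge j}\Pi_k^{-1/2}\Bigr)^{1/2}\le0.1+7^{-1/2}<\tfrac12 .
\]

Apply this to the node that maximizes $\bar f_n$ at depth $j$. If it is not the chosen node, the two nodes together contribute at least $v_j\tanh s_j$ to $\cE(\bar f_n)$. Thus $\cE(\bar f_n)$ dominates a variable with values in $[0,T]$ and mean at least $T/2$, where
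\[
T=d\sum_jv_j\tanh s_j .
\]
Such a variable is at least $T/4$ with probability at least $1/3$. Hence $T$ is attainable under \eqref{eq:tree} and \eqref{eq:trunc}.

In the remaining steps, put $\ell(s)=H(ns^2G(s))/d$. This function is nondecreasing and right-continuous, and
\begin{equation}\label{eq:ell}
\rho_n=\frac dn\int_0^\infty\ell(s)\frac{ds}{s^2},\qquad e^{d\ell(s)}\le M,\qquad e^{\ell(s)}-1\le\frac{ns^2G(s)}d .
\end{equation}

\medskip\noindent\emph{Step 3: the integral over $(0,1]$.} Take $J=\lfloor\ell(1)/5\rfloor$, $s_j=\min\{s:\ell(s)\ge5j\}$, $K_j=64$ and $v_j=1/(3ns_j^2)$. Since $e^{5j}-1\ge128^j$, \eqref{eq:ell} implies \eqref{eq:tree}. The expectation of \eqref{eq:second} is at most $\exp(4n\sum_{j\le k}v_j\sinh^2s_j)\le8^k$. So \eqref{eq:trunc} holds with $\Gamma_\omega$ the whole space, and
\[
T\ge\frac d{4n}\sum_{j\le J}\frac1{s_j}\ge\frac d{4n}\int_0^1\Bigl\lfloor\frac{\ell(s)}5\Bigr\rfloor\frac{ds}{s^2}
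\]
is attainable. (If $J=0$, the integral vanishes.) The rounding costs at most $(d/n)\int_0^1\min\{\ell(s),5\}\,ds/s^2$. For every $s_0\in(0,1]$, this is bounded by
\[
\int_0^{s_0}\min\Bigl\{G(s_0),\frac{5d}{ns^2}\Bigr\}ds+\frac{5d}{ns_0}\lesssim\sqrt{\frac{G(s_0)d}n}+\frac d{ns_0}.
\]
It is therefore at most $C\varphi_n(d)$. Hence the part of $\rho_n$ that comes from $(0,1]$ is attainable.

\medskip\noindent\emph{Step 4: the integral over $[1,\infty)$.} Suppose that $1\le s_1<\dots<s_J$ and that $\ell_j=\ell(s_j)$ satisfies
\begin{equation}\label{eq:seq}
\ell_{j+1}\ge2\ell_j,\qquad\ell_j\ge100s_j\log(eJ).
\end{equation}
Take $K_j=\lfloor e^{\ell_j/4}\rfloor$, $n_j=\ell_j/(20s_j)$ and $v_j=n_j/(e^2n)$. Then $\Pi_j\le e^{\ell_j/2}$. By \eqref{eq:ell} and $\ell_j\ge50\cdot2^j$,
\[
d\,\Pi_jv_j\le G(s_j)\frac{\ell_j^2e^{\ell_j/2}}{e^{\ell_j}-1}\le2^{-j}G(s_j),
\]
so \eqref{eq:tree} holds. Let $\Gamma_\omega=\{N_j\le n_j\text{ for all }j\}$. By Chernoff's bound, its complement has probability at most $\sum_je^{-n_j}\le e^{-5}$. Since $1+4\sinh^2s\le e^{2s}$ and $e^{2s_jn_j}=e^{\ell_j/10}\le K_j^{1/2}$, \eqref{eq:second} implies \eqref{eq:trunc}. Hence $(d/n)\sum_j\ell_j/s_j$ is attainable.

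Under (a), $G$ is constant on $[1,a)$ and on $[a,\infty)$ for some $a\ge1$. On an interval with left endpoint $a'$ where $G$ is constant, $\ell(s)\le\ell(a')+2\log(s/a')$. So
\[
\int_1^\infty\ell(s)\frac{ds}{s^2}\le\ell(1)+\frac{\ell(a)}a+4 .
\]
Each of the first two terms is either less than $100$ or covered by \eqref{eq:seq} with $J=1$. Thus $\rho_n$ is attainable.

For general $G$, let $L=\log(en/d)$, and let $J_0$ be the number of powers of two in $[1,2L]$. Since $\ell(s)\le L+2\log s$ for $s\ge1$,
\[
\int_1^\infty\ell(s)\frac{ds}{s^2}\lesssim1+\sum_{1\le2^i\le2L}\frac{\ell(2^i)}{2^i}.
\]
Discard the terms smaller than $100\log(eJ_0)$. Their sum is at most $C(\log\log(16n/d))^2$. Among the remaining points, keep the first, and then repeatedly keep the first point at which $\ell$ is at least twice its value at the last point kept. The points kept satisfy \eqref{eq:seq} and carry at least a third of the remaining sum. Hence $(\rho_n-C_0\tau_n)_+$ is attainable for a suitable absolute $C_0$. This also settles case (b).
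\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:binary}}]
Condition on $\tilde f$, and let $P_N$ be the empirical measure of the remaining $N=\lfloor n/2\rfloor$ observations. The function $u\mapsto\cE(g_u)$ is right-continuous and has average $\cE(\tilde f)$ over $(-1,1)$. So some rational $u_0$ satisfies $\cE(g_{u_0})\le\cE(\tilde f)+1/n$.

Let $S_u=\{g_u\ne g_{u_0}\}$ and $\xi=-Yg_{u_0}(X)$. Then $\xi\1_{S_u}$ is the loss of $g_{u_0}$ minus the loss of $g_u$. For $0<s\le1$ and $0<\theta\le s/8$, put
\[
U=\sup_u\bigl((P_N-P)(\xi\1_{S_u})-2\theta P(S_u)\bigr)_+ .
\]
Lemma~\ref{le:sym} reduces the control of $U$ to that of $\sum_i(\sigma_i(\xi_i+\theta)-\theta)\1_{S_u}(X_i)$. The sets $S_u$ are nested on each side of $u_0$. Given the data, these sums are therefore partial sums of two random walks. For each walk $\Sigma$, the process $e^{\theta\Sigma/2}$ is a supermartingale, because $|\xi_i+\theta|\le2$. The maximal inequality gives $\|U\|_p\lesssim p/(\theta n)$.

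Let $y=\cE(\hat f_n)-\cE(g_{u_0})$. By empirical minimality and \eqref{eq:var},
\[
y\le2\theta\bigl(G(s)+2(y+2\cE(g_{u_0}))/s\bigr)+U .
\]
Since $4\theta/s\le1/2$, we get $y_+\le4\theta G(s)+16\theta\cE(g_{u_0})/s+2U$. Taking $\Delta=\inf_\cF\cE$, it follows that
\[
\|(\cE(\hat f_n)-\Delta)_+\|_p\lesssim\|(\cE(\tilde f)-\Delta)_+\|_p+\theta\bigl(G(s)+\Delta/s\bigr)+p/(\theta n).
\]
Optimize over $\theta$ and $s$, and apply Theorem~\ref{th:upper} to $\tilde f$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{co:first}}]
By Lemma~\ref{le:mark} with $s_1=1$, we may use a profile bounded by $15R^*$. Take $s=1$ in $\varphi_n$. To bound $\rho_n$, use
\begin{equation}\label{eq:int}
\int_0^\infty\log(1+a^2s^2)\frac{ds}{s^2}\le4a\qquad(a\ge0).
\end{equation}
This gives $\rho_n\lesssim\sqrt{R^*d/n}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{co:MA}}]
Suppose first that $d\le nh^2$. Put $b=1-h$ and $s_*=\artanh t$. We will use $nut^2=d$ and $1/s_*\le1/t\le1+1/s_*$.

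\medskip\noindent\emph{Upper bound.} Applying the margin assumption to $-f^*$ gives $R^*\le b/2$. If $b<u$, then $\sqrt{b/u}\lesssim\beta$ and $\sqrt{bd/n}=(d/(nt))\sqrt{b/u}\lesssim\Psi$. Also $\sqrt{\Delta d/n}\le\Psi$, so Corollary~\ref{co:first} gives the result. Assume from now on that $b\ge u$. Then $\beta\ge\log2$, and so $d/(nt)\lesssim\Psi$.

Let $G$ be the distribution function of $\Lambda(X)$. Reversing $f^*$ on $\{\Lambda\le s\}$ shows that
\begin{equation}\label{eq:MAG}
hG(s)^{\kappa-1}\le\tanh s\qquad\text{whenever }G(s)>0 .
\end{equation}
Since $G(1)\le5b$, the choice $s=1$ gives $\varphi_n(d)\lesssim\sqrt{(\Delta+b)d/n}+d/n$. If $\Delta\le h$, put $v=\max\{u,(\Delta/h)^{1/\kappa}\}$. By \eqref{eq:MAG}, $G(s)\le v$ for $s<hv^{\kappa-1}$. Letting $s\uparrow hv^{\kappa-1}$ gives
\[
\varphi_n(d)\lesssim\sqrt{(\Delta/h)^{1/\kappa}d/n}+d/(nt).
\]
For $\Delta>h$, this bound follows from $s=1$. Thus $\varphi_n(d)\lesssim\Psi$.

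For $s<s_*$, \eqref{eq:MAG} gives $G(s)\le u$. By \eqref{eq:int}, this range contributes at most $4d/(nt)$ to $\rho_n$. For $s\ge s_*$, we bound $H(ns^2G(s))/d$ in a way that depends on which entry defines $\beta$.
\begin{itemize}
\item For the first entry, use $H\le\log M$.
\item For the second, \eqref{eq:MAG} and the concavity of $\tanh$ give $G(s)\le u(s/s_*)^{1/(\kappa-1)}$.
\item For the third, replace $G$ by the profile of Lemma~\ref{le:mark} with $s_1=s_*+1$. This does not change $G$ on $[0,s_1)$, so the earlier bounds remain valid. It ensures that $G\le be^{2s_*+2}$.
\end{itemize}
Since $nu=d/t^2$ and $\log(s_*/t)\le s_*$, in each case
\[
H(ns^2G(s))/d\lesssim(\beta+s_*)\bigl(1+\log(s/s_*)\bigr).
\]
Integrating gives $\rho_n\lesssim\Psi$, and Theorem~\ref{th:upper} applies.

\medskip\noindent\emph{Lower bound.} The profile $G=0$ forces deterministic labels, which satisfy $\mathrm{MA}(\kappa,h)$. By Theorem~\ref{th:lower}, it gives the lower bound $c(\sqrt{\Delta d/n}+d/n)$.

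Call $(v,\tau)$ admissible if $0<v\le b$ and $hv^{\kappa-1}\le\tau<1$. Consider then the profile $G(s)=v\1\{s\ge\artanh\tau\}$, which satisfies (a). For $\pi\in\cP(G)$, a rule that differs from $f^*$ with probability $y$ has excess risk at least $\tau\min(y,v)+(y-v)_+$. This dominates $hy^\kappa$ at $y=0,v,1$, and hence on $[0,1]$ by convexity. So $\cP(G)$ is contained in $\mathrm{MA}(\kappa,h)$, and Theorem~\ref{th:lower} gives
\begin{equation}\label{eq:adm}
\mathcal R_n\gtrsim\sqrt{\min\Bigl\{v,\frac\Delta{\artanh\tau}\Bigr\}\frac dn}+\frac{H(n\tau^2v)}{n\artanh\tau}.
\end{equation}

For the first term of $\Psi$, let $v=\min\{(\Delta/h)^{1/\kappa},b\}$. That term is at most $\sqrt{(v+\Delta)d/n}$. If $v\le2\Delta$, it is already accounted for. Otherwise, apply \eqref{eq:adm} with $\tau=\Delta/v$.

It remains to obtain $d\beta/(ns_*)$. If $b\le u$, this is at most $\sqrt{bd/n}$. Either $\sqrt{bd/n}\le2d/n$, or we apply \eqref{eq:adm} with $v=b$ and $\tau=\sqrt{d/(nb)}\in[t,1/2)$.

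If $b>u$, take $y=\min\{1/(\kappa-1),\log(b/u)\}$, $v=ue^{y/2}$ and $\tau=hv^{\kappa-1}$. Then $v\le\sqrt{ub}\le b$ and $t\le\tau\le\min\{\sqrt e\,t,\sqrt t\}$, so $\artanh\tau\lesssim s_*$. Moreover, $H(n\tau^2v)\ge H(de^{y/2})\gtrsim d\beta$. So \eqref{eq:adm} applies again.

Finally, let $nh^2<d\le n$. The upper bound follows from $G\equiv1$. The lower bound follows from the case $h=\sqrt{d/n}$, because $\mathrm{MA}(\kappa,h)$ weakens as $h$ decreases.
\end{proof}

In the following lemmas, $\sigma_1,\sigma_2,\dots$ are uniform random signs, independent of each other and of the data.

\begin{lem}\label{le:tools}
Let $p\ge1$, and let $\cS$ be a class of sets of VC dimension at most $d$.
\begin{itemize}
\item[(a)] If $\theta>0$ and $\E e^{\theta U_i}\le1$ for $i\le K$, then $\|(\max_iU_i)_+\|_p\le(\log K+p)/\theta$.
\item[(b)] The class $\cS$ has at most $(e\max\{1,N/d\})^d$ traces on $N$ points. The intersections of two members of $\cS$ form a class of dimension at most $10d$, and so do their differences.
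\item[(c)] Let $\lambda$ be a measure of total mass $L$, and let $\delta>0$. Then $\cS$ can be split into at most $(C(1+L/\delta))^d$ cells in which $\lambda(S\triangle S')\le\delta$.
\item[(d)] Fix points $x_1,\dots,x_N$, numbers $|\zeta_i|\le2$ and $\delta>0$. With the supremum over pairs $S,S'\in\cS$ that differ at no more than $\delta$ of the $x_i$,
\[
\Bigl\|\sup_{S,S'}\Bigl|\sum_i\sigma_i\zeta_i(\1_S-\1_{S'})(x_i)\Bigr|\,\Bigr\|_p\lesssim\sqrt{\delta\bigl(d\log(e+N/\delta)+p\bigr)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
These facts are classical. Part (a) follows from the union bound. Part (b) is Sauer's lemma \cite{Sau}, together with $(10e)^2<2^{10}$. Part (c) is Haussler's packing bound \cite{Hau}. In (d), the index set has Euclidean radius at most $2\sqrt\delta$. By (c), its covering number at radius $y$ is at most $(C(1+N/y^2))^{2d}$. The tail form of Dudley's inequality \cite[Section 8.1]{Ver} bounds the $L^p$ norm by a constant times the entropy integral plus $\sqrt{\delta p}$, which gives (d).
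\end{proof}

\begin{lem}\label{le:sym}
For a countable family of pairs $(a,b)$ of bounded functions of $(X,Y)$,
\[
\bigl\|\sup\bigl((P_N-P)a-2Pb\bigr)_+\bigr\|_p\le\frac2N\Bigl\|\sup\Bigl(\sum_{i=1}^N\bigl(\sigma_i(a+b)-b\bigr)(X_i,Y_i)\Bigr)_+\Bigr\|_p .
\]
\end{lem}

\begin{proof}
Write $(P_N-P)a-2Pb=(P_N-P)(a+b)-(P_N+P)b$. By Jensen's inequality, we may replace $P$ by the empirical measure of an independent sample. Exchanging the $i$th points of the two samples at random introduces the signs and leaves the last term unchanged. The triangle inequality concludes the proof.
\end{proof}

\begin{lem}\label{le:proc}
Let $\pi\in\cP(G)$, and let $\cS$ be a countable class of VC dimension at most $d$ and cardinality at most $M$. Let $B\subset\cX$ be measurable and let $\xi$ be a function of $(X,Y)$ with $|\xi|\le1$.
\begin{itemize}
\item[(i)] $\bigl\|\sup_{S\in\cS}|(P_N-P)(\xi\1_{S\cap B})|\bigr\|_p\lesssim\sqrt{P(B)z/N}+z/N$.
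\item[(ii)] Let $s,\varepsilon\in(0,1]$. If $B\supset\{\Lambda\le s\}$ and $\E[\xi^2\mid X]\le9q(X)$ outside $B$, then
\[
\Bigl\|\sup_{S\in\cS}\bigl(|(P_N-P)(\xi\1_{S\setminus B})|-\varepsilon P(w\1_{S\setminus B})\bigr)_+\Bigr\|_p\lesssim\frac1\varepsilon\Bigl(\frac z{Ns}+\rho_N\Bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
By Bernstein's inequality, a binomial variable $N'$ satisfies $\|N'\|_p\lesssim\E N'+p$. For (i), symmetrize and let $N'$ be the number of observations in $B$. Apply Lemma~\ref{le:tools}(d) to these points and to $\cS\cup\{\emptyset\}$, with $\delta=N'$. This gives the bound $C\|\sqrt{zN'}\|_p/N$, and (i) follows.

For (ii), we treat the two signs of $\xi$ separately. Put $\zeta=\pm\xi+\varepsilon w/2$, so that $|\zeta|\le2$ and $\E[\zeta^2\mid X]\le13q$ outside $B$. By Lemma~\ref{le:sym}, it suffices to bound the positive part of
\[
\sup_S\sum_{i:X_i\in S\setminus B}\bigl(\sigma_i\zeta_i-\varepsilon w(X_i)/2\bigr).
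\]
Points with $\Lambda=\infty$ contribute nothing. Split the others into the slices $\{u/2<\Lambda\le u\}\setminus B$, where $u=2^js$ and $j\ge1$.

Fix a slice, condition on the inputs, and let $N'$ be the number of them in the slice. There we have $\sqrt q\le e^{-u/2}$. For $\theta=\varepsilon u/52$, it follows that
\[
13\theta e^{2\theta}\sqrt q\le\varepsilon(u/4)e^{-u/4}\le\varepsilon\tanh(u/4)\le\varepsilon|m| .
\]
Consequently,
\[
\log\E[e^{\theta\sigma_i\zeta_i}\mid X_i]\le\tfrac{13}2\theta^2e^{2\theta}q(X_i)\le\theta\varepsilon w(X_i)/2 .
\]
By Lemma~\ref{le:tools}(a), the positive part of the maximum over any $K$ traces on the slice has conditional $L^p$ norm at most $C(\log K+p)/(\varepsilon u)$. We can always take $K\le M$. If $u\ge1$, we can also use Lemma~\ref{le:tools}(b).

If $u<1$, use Lemma~\ref{le:tools}(c) to choose a net of the traces at Hamming distance $\delta=d/u^2$. Its log-cardinality is at most $d\log(C(1+N'u^2/d))$. Replacing a trace by its neighbour in the net changes the offset by at most $u\delta=d/u$, since $w\le u$. By Lemma~\ref{le:tools}(d), it changes the random sum by a quantity whose supremum has norm at most $C(z+d\log(1+N'u^2/d))/u$.

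In all cases, the conditional norm for the slice is at most
\[
\frac C{\varepsilon u}\Bigl(z+H\bigl(N'\min\{u,1\}^2\bigr)\Bigr).
\]
Let $N_0=NG(u)+p$. By concavity and subadditivity of $H$,
\[
H\bigl(N'\min\{u,1\}^2\bigr)\le(1+N'/N_0)\bigl(H(Nu^2G(u))+p\bigr),
\]
and $\|N'/N_0\|_p\lesssim1$. It remains to sum over the slices. We have $\sum_uz/u=z/s$ and, by monotonicity, $\sum_uH(Nu^2G(u))/u\le2N\rho_N$.
\end{proof}

\begin{lem}\label{le:mark}
For every $\pi$ and every $s_1>0$, Theorems~\ref{th:upper} and~\ref{th:binary} remain valid with the profile
\[
G(s)=\Prob(\Lambda(X)\le s)\ \text{ for }s<s_1,\qquad G(s)=\min\{1,2R^*e^{2s_1}\}\ \text{ for }s\ge s_1 .
\]
\end{lem}

\begin{proof}
Let $q_1=1/(1+e^{2s_1})$. Attach to $X$ a mark in $\{0,1\}$, equal to $1$ with conditional probability $\min\{1,q(X)/q_1\}$. Generate $Y$ by reversing $f^*(X)$ with probability $\max\{q(X),q_1\}$ if the mark is $1$, and with probability $0$ otherwise. The pair $(X,Y)$ still has law $\pi$, and $f^*$ is still a Bayes rule on the marked space.

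The new margin $\Lambda'$ equals $\Lambda$ where $\Lambda\le s_1$, and lies in $\{s_1,\infty\}$ elsewhere. Moreover, $\Prob(\Lambda'<\infty)\le R^*/q_1\le2R^*e^{2s_1}$. So the marked law belongs to $\cP(G)$. The procedures ignore the mark and all risks are unchanged, so the theorems can be applied on the marked space.
\end{proof}

\end{document}
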